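\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uni}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\scx}{\mathrm{sc}}
\newcommand{\KL}{\mathrm{D}_{\mathrm{KL}}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\bg}{\bar\gamma_2}
\newcommand{\mypar}[1]{\medskip\noindent\textbf{#1.}}

\title{The Best Efficient Characterization of Linear Queries\\ in Non-Interactive Local Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edmonds, Nikolov and Ullman showed that the approximate $\gamma_2$ norm governs the sample complexity of $k$ linear queries in the non-interactive local model. Their characterization loses a factor $\log(1/\alpha)$ in the accuracy $\alpha$ and a factor $\log k$ in the sample size, and it needs a side condition. We settle both losses.
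\begin{itemize}
\item We remove the loss in accuracy and the side condition. For error at most $\alpha$ with probability $1-\beta$, where $\beta$ is below an absolute constant, one semidefinite program gives the sample complexity \emph{at the same $\alpha$}. It is tight within $O(\log k)$, and within a constant if $\beta\le1/k$. For expected error, the accuracies in our two bounds differ by a factor arbitrarily close to $1$.
\item We show that the factor $\log k$ is essentially unavoidable. Under the randomized Exponential Time Hypothesis, no quantity computable in polynomial time approximates the sample complexity within $\log k/(\log\log k)^{O(1)}$. This holds for counting queries at constant accuracy, even with any constant slack in the accuracy.
\end{itemize}
\end{abstract}

\section{Introduction}

In the local model of differential privacy \cite{DMNS,KLNRS}, each user randomizes her record before anyone else sees it. A basic task in this model is to estimate the averages of $k$ given functions of the records, and the number of users needed depends strongly on the functions. Edmonds, Nikolov and Ullman \cite{ENU} tied this number to a factorization norm that can be computed by semidefinite programming. Their upper and lower bounds concern different accuracies, and they also differ by a factor $\log k$. This leaves a natural question.
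\begin{quotation}
\noindent\emph{How precisely can an efficiently computable quantity determine the number of users needed to answer a given workload?}
\end{quotation}
We answer it, up to powers of $\log\log k$, in two steps.
\begin{enumerate}
\item The loss in accuracy can be removed, which leaves only the factor $O(\log k)$.
\item Under a standard complexity assumption, that factor cannot be substantially reduced by another norm, a stronger convex program, or any other polynomial-time computation.
\end{enumerate}

\subsection{Background: Linear Queries and Factorization Norms}

\mypar{Queries and Sample Complexity}
A workload $Q$ consists of $k$ functions $q:\uni\to\R$ on a finite universe. Its matrix $W$ has entries $w_{q,x}=q(x)$. We speak of \emph{counting queries} if all entries are $0$ or $1$. On a dataset $X\in\uni^n$, the answer to $q$ is $q(X)=\frac1n\sum_iq(x_i)$.

Fix $\eps\in(0,1]$. Let $\scx(Q,\alpha)$ be the least $n$ for which some non-interactive $\eps$-locally private mechanism has expected $\ell_\infty$ error at most $\alpha$ on every dataset of size $n$. This is the quantity studied in \cite{ENU}. Let $\scx(Q,\alpha,\beta)$ be the least $n$ for which, on every dataset, the $\ell_\infty$ error exceeds $\alpha$ with probability at most $\beta$.

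\mypar{Factorization Norms}
Write $\|R\|_{2\to\infty}$ for the largest row norm, $\|A\|_{1\to2}$ for the largest column norm, and $\|\cdot\|_{1\to\infty}$ for the largest absolute entry. Then\footnote{The definition in \cite{ENU} uses tolerance $\alpha/2$. We follow \cite{ENP}, since constant factors in $\alpha$ matter here.}
\[
\gamma_2(M)=\min_{M=RA}\|R\|_{2\to\infty}\|A\|_{1\to2},\qquad
\gamma_2(W,\alpha)=\min_{\|W-M\|_{1\to\infty}\le\alpha}\gamma_2(M).
\]
These are values of semidefinite programs \cite{LS}.

\mypar{Earlier Bounds}
The main theorem of \cite{ENU} states that, for some $\alpha'=\Omega(\alpha/\log(1/\alpha))$,
\begin{equation}\label{eq:enu}
\scx(Q,\alpha')=\Omega\Big(\frac{\gamma_2(W,\alpha)^2}{\eps^2\alpha^2}\Big),\qquad
\scx(Q,2\alpha)=O\Big(\frac{\gamma_2(W,\alpha)^2\log k}{\eps^2\alpha^2}\Big).
\end{equation}
The lower bound assumes that its right side is at least a large multiple of $(\log 2k+\eps^{-2})/\alpha'^2$. Edmonds, Nikolov and Pitassi \cite{ENP} extended \eqref{eq:enu} to agnostic learning, with the same two losses. The quantile lower bound of Aamand et al.\ \cite{ABGIP} inherits the loss in accuracy. That loss can be expensive: for marginals, even a constant factor in $\alpha$ can change the sample complexity polynomially.

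\subsection{Our Results}

\subsubsection{Characterizations without Loss of Accuracy}

Adding a constant to a query does not change its difficulty, so we use the centered norm
\[
\bg(W,\alpha)=\min_{c\in\R^Q}\gamma_2(W-c\mathbf 1^\top,\alpha).
\]

\begin{theorem}[Expected error]\label{thm:exp}
For every workload, all $\alpha,\eta>0$ and all $\eps\in(0,1]$,
\[
\scx(Q,\alpha)=\Omega\Big(\frac{\bg(W,\alpha)^2}{\eps^2\alpha^2}\Big),\qquad
\scx(Q,(1+\eta)\alpha)\le1+O\Big(\frac{\bg(W,\alpha)^2\log2k}{\eta^2\eps^2\alpha^2}\Big).
\]
\end{theorem}

An optimal shift has $\|c\|_\infty\le\|W\|_{1\to\infty}+\alpha+\bg(W,\alpha)$. Hence $\gamma_2(W,\alpha)\le2\bg(W,\alpha)+\|W\|_{1\to\infty}+\alpha$. For entries in $[-1,1]$, $\alpha\le1$ and $\gamma_2(W,\alpha)\ge4$, we therefore get the lower bound in \eqref{eq:enu} with $\alpha'=\alpha$.

For high-probability error the factor $1+\eta$ disappears too. Let $\osc(q)=\max q-\min q$. Queries with $\osc(q)\le2\alpha$ can be answered by constants, so delete them. For the remaining queries define
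\[
\kappa(W,\alpha)=\inf\big\{\gamma_2(M):\ \exists\, t,c\in\R^Q\ \ \forall q,x\quad |t_qw_{q,x}-c_q-m_{q,x}|\le\alpha t_q-1\big\},
\]
with $\kappa=0$ if none remain. The constraints are linear, so this is again a semidefinite program. The variable $t_q$ lets each query divide its error between bias and noise in its own way.

\begin{theorem}[High-probability error]\label{thm:hp}
There is an absolute constant $\beta_0>0$ such that, for every workload, all $\alpha>0$, $\eps\in(0,1]$ and $\beta\le\beta_0$,
\[
\Omega\Big(\frac{\kappa(W,\alpha)^2\log(1/\beta)}{\eps^2}\Big)\le\scx(Q,\alpha,\beta)\le1+O\Big(\frac{\kappa(W,\alpha)^2\log(k/\beta)}{\eps^2}\Big).
\]
In particular, the two bounds match up to absolute constants if also $\beta\le1/k$.
\end{theorem}

Both lower bounds hold even if the users share randomness, and even if accuracy is required only for each query separately.

Keeping $\alpha$ exact identifies the exponent for marginals. Let $Q_{d,w}$ consist of the queries $\prod_{j\in S}x_j$ on $\{0,1\}^d$ with $|S|\le w$. The lower bound in \cite{ENU} is $(d/w)^{\Omega(\sqrt w)}$. Let $E_j$ be the least uniform error of a polynomial of degree at most $j$ approximating the AND of $w$ bits.

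\begin{corollary}[Marginals]\label{cor:marg}
Fix $1\le D\le w$ and $\alpha$ with $E_D<\alpha<E_{D-1}$. With constants depending on $w$ and $\alpha$,
\[
\Omega(d^D/\eps^2)\le\scx(Q_{d,w},\alpha)\le O(d^D\log d/\eps^2).
\]
\end{corollary}

\subsubsection{Optimality of the Remaining Gap}

One would like an efficiently computable norm that is tight up to a constant factor for expected error, or at constant confidence. Our last theorem rules this out, with almost the largest possible gap.

\begin{theorem}[Hardness]\label{thm:hard}
Assume the randomized Exponential Time Hypothesis. There is an absolute constant $C_1$ such that the following holds for every fixed $\eps\in(0,1]$ and $\alpha\in(0,\frac1{100}]$. No randomized polynomial-time algorithm, given the matrix of a workload $Q$ of $k$ counting queries and an integer $n_0$, can distinguish between
\[
\scx(Q,\alpha)\le n_0\qquad\text{and}\qquad\scx\big(Q,\tfrac1{100}\big)\ge n_0\cdot\frac{\log k}{(\log\log k)^{C_1}}.
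\]
\end{theorem}

For counting queries and $\beta\le\frac1{200}$, clipping and Markov's inequality give
\[
\scx(Q,\tfrac1{100})\le\scx(Q,\tfrac1{200},\beta)\le\scx(Q,\tfrac\beta{200}).
\]
So, for fixed small $\beta$, the best polynomial-time approximation ratio for $\scx(Q,\frac1{200},\beta)$ lies between $\log k/(\log\log k)^{C_1}$ and $O(\log k)$.

\begin{remark}
Theorem~\ref{thm:hard} is conditional, and says nothing about quantities that are hard to compute. We do not determine the power of $\log\log k$, and we do not treat $\eps>1$.
\end{remark}

\subsection{Techniques}

\mypar{Lower bounds}
The proof in \cite{ENU} turns a dual solution into hard distributions, and loses $\log(1/\alpha)$ when it groups them by their bias. We go in the other direction and read a factorization off the mechanism. The divergence between transcripts is bounded by a Euclidean seminorm, and two-point testing together with duality yields the reconstruction vectors. This use of duality follows the theory of linear functionals of Donoho \cite{Don} and Juditsky and Nemirovski \cite{JN}. Rohde and Steinberger \cite{RS} developed it for a single functional under local privacy. The additional work here is to handle worst-case datasets without losing anything in $\alpha$.

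\mypar{Hardness}
The factor $\log k$ is needed when many queries are \emph{simultaneously} difficult to estimate near one distribution. We build a workload in which a query is difficult only if the data put enough mass on its ``cells''. A satisfying assignment gives a distribution that does this for very many queries. For an unsatisfiable formula every distribution does it for few queries, and a mechanism can identify those.

The counting argument combines the conflict graph of \cite{FGLSS}, birthday repetition \cite{AIM}, and random sparsification \cite{BS}. It is close in spirit to the lower bounds for densest subgraph in \cite{BKRW,Man}, the first of which also argues through entropy. The connection to local privacy, and the form of soundness that it requires (Lemma~\ref{lem:rich}), are new as far as we know.

\section{Preliminaries}

\subsection{Notation and privacy}

Logarithms are natural, $|\cdot|$ is the Euclidean norm on vectors, and $H$ is entropy. Let $\mathcal P$ be the set of distributions on $\uni$. For $\nu\in\R^\uni$ put $q(\nu)=\sum_xq(x)\nu(x)$. A \emph{strategy} is a matrix $A$ whose columns $a_x$, $x\in\uni$, have norm at most $1$.

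User $i$ draws a report from $V_i(\cdot|x_i)$, where $V_i(\cdot|x)\le e^\eps V_i(\cdot|x')$ for all $x,x'$. In lower bounds the $V_i$ may depend on shared random coins. The transcript consists of these coins, the reports and the output. Its law on data drawn i.i.d.\ from $\mu$ is $T_\mu$. Our upper bounds use no shared coins.

\subsection{Tools}

\begin{lemma}[\cite{BBNS}; see also \cite{ENU}]\label{lem:vec}
For every strategy $A$ and $\eps\le1$, there is an $\eps$-locally private mechanism whose output is $\frac1n\sum_ia_{x_i}+\mathcal N$, where $\mathcal N$ is centered and $O(1/(\eps\sqrt n))$-subgaussian in every direction.
\end{lemma}

Thus, for $K$ vectors $u$ of norm at most $\rho$, the maximum of $|\langle u,\mathcal N\rangle|$ has expectation $O(\rho\sqrt{\log2K}/(\eps\sqrt n))$. With probability $1-\beta$ it is $O(\rho\sqrt{\log(2K/\beta)}/(\eps\sqrt n))$.

\begin{lemma}[Reverse hypercontractivity \cite{MOS}]\label{lem:mos}
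Let $X\sim\mu^n$. Obtain $Y$ by independently keeping each coordinate with probability $\rho$ and otherwise resampling it from $\mu$. If $0<p<1$ and $(1-p)^2\ge\rho$, then $\E f(X)g(Y)\ge\|f\|_p\|g\|_p$ for all $f,g\ge0$.
\end{lemma}

We use the randomized Exponential Time Hypothesis in the following form, which follows from the usual one by sparsification \cite{IPZ}. No bounded-error algorithm decides satisfiability of 3-CNF formulas with $m$ clauses in time $2^{o(m)}$.

\begin{lemma}[Quasi-linear PCP \cite{BSS,Din}]\label{lem:pcp}
There are constants $\delta,c_0>0$ and a polynomial-time map from 3-CNF formulas with $m$ clauses to 3-CNF formulas with $N=O(m\log^{c_0}m)$ clauses, each on three distinct variables, with the following properties. Satisfiable formulas map to satisfiable formulas. Unsatisfiable formulas map to formulas in which no assignment satisfies more than $(1-\delta)N$ clauses.
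\end{lemma}

\section{Non-Interactive Local DP: Linear Queries}

\subsection{Approximate Factorization}

Both upper bounds use the mechanism of \cite{ENU}. For Theorem~\ref{thm:exp}, choose a strategy $A$ and matrices with
\[
\|W-c\mathbf 1^\top-RA\|_{1\to\infty}\le\alpha,\qquad\|R\|_{2\to\infty}=\bg(W,\alpha).
\]
Apply $R$ to the output of Lemma~\ref{lem:vec} and add $c$. The expected error is at most $\alpha+O(\bg(W,\alpha)\sqrt{\log2k}/(\eps\sqrt n))$, as required.

For Theorem~\ref{thm:hp}, take a nearly optimal $(M,t,c)$. Its constraints force $t_q>0$. With the stated number of users, the same mechanism estimates the averages of all rows of $M$ within $1$, with probability $1-\beta$. Call the estimates $\hat m_q$. Then $(\hat m_q+c_q)/t_q$ is within $(\alpha t_q-1+1)/t_q=\alpha$ of $q(X)$.

\subsection{Bounding KL-Divergence and Sampling Error}

The next two lemmas are proved in the appendix. The first is a form of the $\chi^2$ bounds in \cite{DJW,ENU}. The second replaces the side condition in \eqref{eq:enu}.

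\begin{lemma}\label{lem:kl}
For every $\eps$-locally private mechanism with $n$ users there is a strategy $A$ such that, for all $\mu,\mu'\in\mathcal P$,
\[
\KL(T_\mu\|T_{\mu'})\le11\eps^2n\,|A(\mu-\mu')|^2.
\]
\end{lemma}

\begin{lemma}\label{lem:samp}
Suppose such a mechanism has expected $\ell_\infty$ error at most $\alpha$ for $Q$ on every dataset. Then $\E_{X\sim\mu^n}\|Q(X)-Q(\mu)\|_\infty\le6\alpha$ for every $\mu\in\mathcal P$.
\end{lemma}

\subsection{Lower Bound for Expected Error}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:exp}]
Suppose $\E|\hat q-q(X)|\le\alpha$ for every query and dataset, where $\hat q$ is the estimate of $q$. Take $A$ from Lemma~\ref{lem:kl}, and fix $q$.

Apply Lemma~\ref{lem:samp} to this one query and to the uniform distribution on a maximizer and a minimizer of $q$. Khintchine's inequality gives $\osc(q)/(2\sqrt{2n})\le6\alpha$. Hence, under any product distribution, $q(X)$ has standard deviation at most $\osc(q)/(2\sqrt n)\le9\alpha$.

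Fix $\mu,\mu'\in\mathcal P$, and put $\nu=\mu-\mu'$ and $D=4\eps\sqrt n|A\nu|$. Define
\[
\rho=\min(1,dT_{\mu'}/dT_\mu),\qquad\rho'=\min(1,dT_\mu/dT_{\mu'}).
\]
Then $\rho\,dT_\mu=\rho'\,dT_{\mu'}$. This measure has mass $1-\tau$, where $\tau$ is the total variation distance, and $\tau\le D$ by Pinsker's inequality. The terms in $\hat q$ cancel in
\[
2\alpha\ge\E_\mu[\rho(q(X)-\hat q)]+\E_{\mu'}[\rho'(\hat q-q(X))]=\E_\mu[\rho\,q(X)]-\E_{\mu'}[\rho'q(X)].
\]
Squared Hellinger distance is at most KL-divergence, so $\E_\mu(1-\rho)^2\le4\E_\mu(1-\sqrt\rho)^2\le4D^2$. By Cauchy--Schwarz,
\[
\big|\E_\mu[\rho\,q(X)]-(1-\tau)q(\mu)\big|=\big|\E_\mu[(1-\rho)(q(X)-q(\mu))]\big|\le18\alpha D.
\]
The same holds for $\mu'$. Therefore $(1-\tau)q(\nu)\le2\alpha+36\alpha D$.

If $D\le\frac12$, this gives $q(\nu)\le2\alpha+76\alpha D$. If $D>\frac12$, apply that bound to the pair $\mu'+\nu/(2D)$ and $\mu'$, which gives $q(\nu)\le80\alpha D$. So, with $\Gamma=320\alpha\eps\sqrt n$,
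\[
\max_{\nu\in\mathcal P-\mathcal P}\ \min_{|r|\le\Gamma}\ \big(q(\nu)-\langle r,A\nu\rangle\big)\le2\alpha.
\]
By the minimax theorem there is $r_q$ with $|r_q|\le\Gamma$ and $\osc(q-A^\top r_q)\le2\alpha$. Thus $q-A^\top r_q$ is within $\alpha$ of a constant. The strategy $A$ is the same for all queries, so $\bg(W,\alpha)\le320\alpha\eps\sqrt n$.
\end{proof}

\subsection{Lower Bound for High-Probability Error}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:hp}]
Suppose $\Pr[|\hat q-q(X)|>\alpha]\le\beta$ for every query and dataset. Take $A$ from Lemma~\ref{lem:kl}.

First we show that, for i.i.d.\ data from any $\mu$, any event $E$ of the data and any event $F$ of the output,
\begin{equation}\label{eq:rev}
\Pr[E\cap F]\ge(\Pr[E]\Pr[F])^5.
\end{equation}
Fix the shared coins, and let $\rho=1-1/e$. By privacy, $V_i'=(V_i-e^{-1}V_i\mu)/\rho$ is a channel, where $V_i\mu$ is the law of the report on input from $\mu$. Running $V_i'$ on the resampled data $Y$ of Lemma~\ref{lem:mos} has the same effect as running $V_i$ on $X$. Apply that lemma with $p=1/5$, using $\|g\|_p\ge(\E g)^5$ for $0\le g\le1$. Averaging over the coins with Jensen's inequality gives \eqref{eq:rev}.

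Now let $q(\mu)-q(\mu')>2\alpha$, let $z$ be the midpoint of these two values, and put $\theta=n^{-1/2}$. Form $\mu_+$ by taking mass $\theta$ from the points of $\mu$ with the smallest values of $q$ and moving it to a maximizer of $q$. If $R$ is the oscillation of $q$ on the support of $\mu_+$, then $q(\mu_+)\ge q(\mu)+\theta R$.

By Hoeffding's inequality, $q(X)\ge q(\mu)$ with probability at least $1-e^{-2}\ge\frac12$ under $\mu_+$. On this event, $\hat q\le z$ is an error greater than $\alpha$. So \eqref{eq:rev} gives $T_{\mu_+}[\hat q\le z]\le2\beta^{1/5}$. Symmetrically, moving mass $\theta$ of $\mu'$ downward gives $\mu_-$ with $T_{\mu_-}[\hat q>z]\le2\beta^{1/5}$.

The Bretagnolle--Huber inequality says that these two probabilities sum to at least $\frac12\exp(-\KL(T_{\mu_+}\|T_{\mu_-}))$. With $\nu=\mu-\mu'$, we obtain
\[
\tfrac15\log(1/\beta)-\log8\le11\eps^2n(|A\nu|+4\theta)^2\le22\eps^2n|A\nu|^2+352.
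\]
If $\beta_0$ is small enough, this forces $|A\nu|>\lambda$, where $\lambda^2=\log(1/\beta)/(220\eps^2n)$. By the minimax theorem,
\[
\min_r\big(\osc(q-A^\top r)+\lambda|r|\big)=\max\{q(\nu):\nu\in\mathcal P-\mathcal P,\ |A\nu|\le\lambda\}\le2\alpha.
\]
Let $r_q$ be a minimizer. It is nonzero whenever $\osc(q)>2\alpha$. Put $t_q=2/(\lambda|r_q|)$, and let row $q$ of $M$ be $t_qA^\top r_q$. Then $t_qq$ minus this row is within $\alpha t_q-1$ of a constant, and $\gamma_2(M)\le2/\lambda$. Hence $\kappa(W,\alpha)\le2/\lambda$, which is the claimed bound.
\end{proof}

\subsection{Application to Marginals}

\begin{proof}[Proof of Corollary~\ref{cor:marg}]
As in \cite{TUV}, replace each query by its approximating polynomial of degree $D$, and factor through the monomials. This gives $\bg(W,\alpha')=O(d^{D/2})$ for $E_D<\alpha'<\alpha$. Theorem~\ref{thm:exp} then gives the upper bound.

For the lower bound we follow the pattern matrix method \cite{She}. By duality there is $\psi:\{0,1\}^w\to\R$ that is orthogonal to polynomials of degree less than $D$ and has $\|\psi\|_1=1$ and $\psi(1^w)=E_{D-1}$. For $|S|=w$, let $\nu_S(x)=2^{w-d}\psi(x_S)$. Take an optimal factorization for $\bg(W,\alpha)$, with strategy $A$. Since $\nu_S$ sums to zero and has $\ell_1$ norm $1$,
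\[
E_{D-1}-\alpha\le\bg(W,\alpha)\,|A\nu_S|.
\]
The vector $A\nu_S$ is a combination, with coefficients in $[-1,1]$, of the Fourier coefficients $\hat a(S')$ of $x\mapsto a_x$ with $S'\subseteq S$ and $|S'|\ge D$. For uniformly random $S$, Cauchy--Schwarz and Parseval give $\E|A\nu_S|^2\le2^w(w/d)^D$. So $\bg(W,\alpha)=\Omega(d^{D/2})$, and Theorem~\ref{thm:exp} applies.
\end{proof}

\section{Non-Interactive Local DP: Hardness of Approximation}

We now prove Theorem~\ref{thm:hard}. Start with a formula with $m$ clauses, where $m$ is large, and apply Lemma~\ref{lem:pcp}. Let $s$ be the least power of two that is at least $\log^{c_0+1}m$. By repeating and padding clauses, and halving $\delta$, we may assume that $N\ge m$ and that $s$ divides $N$.

Choose a constant $\theta\in(0,1/e]$ with $7\theta\log(e/\theta)\le\delta/8$, and set
\[
r=\Big\lceil\frac{56}\delta\Big\rceil,\quad t=\frac{rN}s,\quad b=s^{13}\lceil\log2m\rceil,\quad\zeta=\frac{\theta^2}{14s^2},\quad\Delta=\frac{\zeta\delta t}4.
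\]
Thus $s$ and $b$ are $\polylog m$. Also $t=O(m/\log m)$, and $t\ge\Delta\ge m/\polylog m$.

\subsection{Words and Cells}

A \emph{choice} is a clause together with one of the seven assignments to its variables that satisfy it. Two choices \emph{conflict} if they give some variable different values. If the formula is unsatisfiable, a set of choices with no conflicts has at most $(1-\delta)N$ elements.

Divide the clauses into blocks of size $s$, and give each block $r$ \emph{slots}. There are $t$ slots in all. A \emph{word} $v$ puts in each slot $j$ a choice $v_j=(c_j,\sigma_j)\in[s]\times[7]$ from that slot's block. It is \emph{valid} if no two of its entries conflict.

A \emph{position} is a tuple $I$ of $b$ distinct slots. Let $P$ be the number of positions, so that $t^b/2\le P\le t^b$, and let $\ell=s^b$. A \emph{cell} is a triple $(I,c,\sigma)$ with $c\in[s]^b$ and $\sigma\in[7]^b$. The number of cells is $\Lambda=7^bP\ell$, and $\log\Lambda=\polylog m$. A word has one cell at each position:
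\[
S_v=\{(I,c_I,\sigma_I):I\text{ a position}\}.
\]
A \emph{list} is a set $\cL$ of $mP\ell$ cells. A word is \emph{$\cL$-rich} if $|S_v\cap\cL|\ge P/m$.

\subsection{Few Words are Rich}

A satisfying assignment yields $s^t$ valid words, all of whose cells lie in one set of $P\ell$ cells. For unsatisfiable formulas we get far fewer words, although lists are $m$ times larger and only a $1/m$ fraction of a word's cells must be in the list.

\begin{lemma}\label{lem:ent}
Suppose the formula is unsatisfiable. Let $v$ be a random valid word with any distribution, and let $\bar H=\frac1t\sum_jH(v_j)$. Then
\[
\frac{H(v)}t-\log s\le(1-\zeta)(\bar H-\log s)-\frac34\zeta\delta.
\]
\end{lemma}

\begin{proof}
Let $G_j$ be the set of choices that $v_j$ takes with probability at least $\theta/s$. A choice of probability $p$ contributes $p\log\frac1{sp}$ to $H(v_j)-\log s$. This is at most $\frac1s-p$ on $G_j$, and at most $\frac\theta s\log\frac1\theta$ off $G_j$. The mass off $G_j$ is at most $7\theta$. Hence
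\begin{equation}\label{eq:slot}
H(v_j)-\log s\le|G_j|/s-1+\delta/8.
\end{equation}

Join two distinct slots $j,j'$ if a member of $G_j$ conflicts with a member of $G_{j'}$. Take a maximal matching in this graph, and let $E$ be its number of edges. No two unmatched slots are joined. So the choices that belong to $G_j$ for at least two unmatched slots $j$ have no conflicts among them. There are at most $(1-\delta)N$ such choices, and each is available in $r$ slots. There are $7N$ choices in all, and the matched slots contribute at most $14sE$. Therefore
\[
\sum_j|G_j|\le(1-\delta)rN+7N+14sE.
\]
Since $rN=st$ and $7/r\le\delta/8$, inequality \eqref{eq:slot} gives
\begin{equation}\label{eq:match}
\bar H-\log s\le-\tfrac34\delta+14E/t.
\end{equation}

For each matched pair $j,j'$, some value of $(v_j,v_{j'})$ is impossible, yet has probability at least $\theta^2/s^2$ under the product of the marginals. So $v_j$ and $v_{j'}$ have mutual information at least $-\log(1-\theta^2/s^2)\ge\theta^2/s^2$. By subadditivity, $H(v)\le t\bar H-E\theta^2/s^2$. Substituting the lower bound on $E$ from \eqref{eq:match} proves the lemma.
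\end{proof}

\begin{lemma}\label{lem:rich}
If the formula is unsatisfiable, then for every list $\cL$ at most $s^te^{-\Delta}$ valid words are $\cL$-rich.
\end{lemma}

\begin{proof}
We may assume that such words exist. Let $v$ be uniform among them. Given $v$, let $I$ be uniform among the positions at which its cell lies in $\cL$. Put
\[
U_i=v_{I_i},\qquad Z_i=(I_1,U_1,\dots,I_{i-1},U_{i-1}),\qquad D_i=\log t-H(I_i\mid v,I_{<i})\ge0.
\]
Richness gives $H(I\mid v)\ge\log(t^b/(2m))$, so $\sum_iD_i\le\log2m$. As $Z_i$ is a function of $(v,I_{<i})$, we have $H(I_i\mid Z_i)\ge\log t-D_i$. The pair $(I,U)$ is a cell of $\cL$, so its entropy is at most $b\log(ts)+\log m$. The chain rule now gives
\begin{equation}\label{eq:chain}
\sum_{i=1}^bH(U_i\mid I_i,Z_i)\le b\log s+2\log2m.
\end{equation}

Fix $i$. By Pinsker's inequality, we can couple $I_i$ with a uniform slot $J$ that is independent of $(v,I_{<i})$, in such a way that $\tau=\Pr[J\ne I_i]\le\sqrt{D_i}$. The indicator of $J\ne I_i$ has entropy at most $2\sqrt\tau$. Conditioning on this indicator gives
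\begin{align*}
\frac1t\sum_jH(v_j\mid Z_i)=H(v_J\mid J,Z_i)
&\le H(U_i\mid I_i,Z_i)+2\sqrt\tau+\tau\log7s\\
&\le H(U_i\mid I_i,Z_i)+4sD_i^{1/4}.
\end{align*}
Average over $i$, using \eqref{eq:chain}, concavity, and $b\ge s^{13}\log2m$. For some $i$ we get
\[
\frac1t\sum_jH(v_j\mid Z_i)\le\log s+2s^{-13}+4s^{-9/4}\le\log s+\frac{\zeta\delta}4.
\]
The last step holds for large $m$, because $\zeta=\Theta(s^{-2})$.

Apply Lemma~\ref{lem:ent} conditionally on each value of $Z_i$. Its inequality is linear in the entropies, so averaging gives
\[
H(v\mid Z_i)\le t\log s-\zeta\delta t/2=t\log s-2\Delta.
\]
Finally, $H(Z_i)\le b\log(7st)\le\Delta$. Thus $H(v)\le t\log s-\Delta$, and $v$ is uniform on the set being counted.
\end{proof}

Now draw $K=\lfloor7^te^\Delta\rfloor$ independent uniform words, and let $\mathcal C$ consist of the valid ones. If the formula is satisfiable, fix a satisfying assignment, and call a word \emph{good} if all its entries agree with that assignment.

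\begin{lemma}\label{lem:code}
The following hold with probability $1-o(1)$.
\begin{enumerate}
\item If the formula is unsatisfiable, then for every list $\cL$, at most $\Lambda$ words of $\mathcal C$ are $\cL$-rich.
\item If it is satisfiable, then $\mathcal C$ contains $M\ge e^\Delta/4$ good words. Any two of them agree in fewer than $t/2$ slots. For every $(I,c)$, at most a $3/\ell$ fraction of them have $c_I=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fixed list, Lemma~\ref{lem:rich} shows that the number of rich valid words drawn is binomial with mean at most $1$. It reaches $\Lambda$ with probability at most $1/\Lambda!$. There are at most $2^\Lambda$ lists, which proves the first part.

For fixed $(I,c)$, the number of good words drawn with $c_I=c$ is binomial with mean $K7^{-t}/\ell\ge e^\Delta/(2\ell)$. By Chebyshev's inequality, all $P\ell$ of these counts are between $\frac12$ and $\frac32$ times this mean, except with probability $8P\ell^2e^{-\Delta}=o(1)$. This gives the bounds on $M$ and on the fractions. Two uniform words agree in at least $t/2$ slots with probability at most $2^t(7s)^{-t/2}$. Since $K\le(7e)^t$ and $s\to\infty$, a union bound over pairs finishes the proof.
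\end{proof}

From now on, assume that the conclusions of Lemma~\ref{lem:code} hold.

\subsection{The Workload}

A record is a tuple $x=(I,\phi,y,z,\xi)$, where
\begin{itemize}
\item $I$ is a position;
\item $\phi=(\phi_1,\dots,\phi_b)$ consists of maps $\phi_i:[s]\to[7]$;
\item $y\in[\ell]$, $z\in[P]$ and $\xi\in\{\pm1\}$.
\end{itemize}
The record \emph{holds} the cell $(I,c,\sigma)$ at its own position if $\phi_i(c_i)=\sigma_i$ for all $i$. Each record holds exactly $\ell$ cells, and at most one cell of any $S_v$.

Let $(\chi_c(y))$ be an $\ell\times\ell$ Hadamard matrix with rows indexed by $c\in[s]^b$. Let $(\psi_a(I,z))$ consist of $P^2$ distinct columns, indexed by $(I,z)$, of a Hadamard matrix of order less than $2P^2$. For $v\in\mathcal C$ and each row $a$, define
\begin{gather*}
h_v(x)=\mathbf 1[x\text{ holds a cell of }S_v],\qquad
g_{v,a}(x)=h_v(x)\,\xi\,\chi_{c_I}(y)\,\psi_a(I,z),\\
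q_{v,a}=\tfrac12(h_v+g_{v,a}).
\end{gather*}
Here $c_I$ is read from $v$ at the position $I$ of $x$. Each $q_{v,a}$ takes values in $\{0,1\}$. There are at most $2P^2K\le2^{6t}$ of these queries. Pad them with zero queries to obtain a workload $Q$ of size $k=2^{6t}$. The universe has size $2^{\polylog m}$, so the matrix can be written down in time $2^{O(t)}$.

\subsection{Lower Bound for Satisfiable Formulas}

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, then $\scx(Q,\frac1{100})\ge P^2\ell\Delta/(66\eps^2)$.
\end{lemma}

\begin{proof}
Let $\mu$ choose $I,y,z,\xi$ uniformly, and let each $\phi_i$ record the satisfying assignment on the clauses in the block of slot $I_i$. For good $v$, we have $h_v=1$ on the support of $\mu$, and $g_{v,a}(\mu)=0$. So $\mu_{v,a}=(1+g_{v,a})\mu$ is a distribution, and $q_{v,a}(\mu_{v,a})=1$.

Let $v'$ be another good word of $\mathcal C$. Good words with the same clause in a slot agree in that slot. Hence $c_I=c'_I$ for at most a $2^{-b}\le\frac14$ fraction of the positions. By orthogonality of the rows $\chi_c$, for every $a'$,
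\[
q_{v',a'}(\mu_{v,a})=\tfrac12+\tfrac12\E_\mu[g_{v,a}\,g_{v',a'}]\le\tfrac58.
\]

Consider a mechanism with $n$ users and expected error at most $\frac1{100}$. Choose a good $v\in\mathcal C$ and a row $a$ uniformly, and draw the data from $\mu_{v,a}$. By Lemma~\ref{lem:samp}, the expected distance of the output from $Q(\mu_{v,a})$ is at most $0.07$. With probability at least $0.62$ this distance is less than $3/16$. In that case the largest estimate among the queries of good words identifies $v$. By Fano's inequality, the mutual information between $v$ and the transcript is at least $0.62\log M-\log2\ge\Delta/2$.

Take $A$ from Lemma~\ref{lem:kl}. Let $F_{I,z}(c)=\E_{y,\xi}[\xi\chi_c(y)Ae_x]$, where $\phi$ is as under $\mu$ and $e_x$ is a standard basis vector. Bessel's inequality gives $\sum_c|F_{I,z}(c)|^2\le1$. Moreover,
\[
A(\mu_{v,a}-\mu)=\frac1{P^2}\sum_{I,z}\psi_a(I,z)F_{I,z}(c_I).
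\]
Using orthogonality of the columns of $\psi$, and then Lemma~\ref{lem:code},
\[
\E_{v,a}|A(\mu_{v,a}-\mu)|^2=\frac1{P^4}\sum_{I,z}\E_v|F_{I,z}(c_I)|^2\le\frac3{P^2\ell}.
\]
So the mutual information is at most $\E_{v,a}\KL(T_{\mu_{v,a}}\|T_\mu)\le33\eps^2n/(P^2\ell)$. Comparing the two bounds proves the lemma.
\end{proof}

\subsection{A Mechanism for Unsatisfiable Formulas}

\begin{lemma}\label{lem:no}
If the formula is unsatisfiable and $2/m\le\alpha\le1$, then
\[
\scx(Q,\alpha)=O\Big(\frac{P^2\ell\log\Lambda}{\eps^2\alpha^2}\Big).
\]
\end{lemma}

\begin{proof}
Each user sends two independent reports, each produced by Lemma~\ref{lem:vec} with privacy $\eps/2$. They encode the unit vectors
\[
\frac1{\sqrt\ell}\sum_{j\text{ held by }x}e_j
\qquad\text{and}\qquad
a_x=\frac1{\sqrt\ell}\sum_{j=(I,c,\sigma)\text{ held by }x}\xi\,\chi_c(y)\,e_{j,z}.
\]
Neither report depends on the other, so the mechanism is non-interactive.

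Let $f_j$ be the fraction of users holding cell $j$. Then $\sum_jf_j=\ell$. The first reports give estimates of all the $f_j$ whose maximum error $\omega$ satisfies $\E\omega=O(\sqrt{\ell\log\Lambda}/(\eps\sqrt n))$. Summing these estimates over $S_v$ gives $h_v(X)$ within $P\omega$.

Let $\cL$ be the list of the $mP\ell$ cells with the largest estimates. Some cell of $\cL$ has $f_j\le1/(mP)$. Consequently every cell outside $\cL$ has $f_j\le1/(mP)+2\omega$.

To estimate $g_{v,a}(X)$, take the inner product of the second aggregated vector with
\[
u_{v,a}=\sqrt\ell\sum_{j=(I,c,\sigma)\in S_v\cap\cL}\ \sum_{z\in[P]}\psi_a(I,z)\,e_{j,z}.
\]
We have $\langle u_{v,a},a_x\rangle=g_{v,a}(x)$ unless $x$ holds a cell of $S_v\setminus\cL$, in which case the inner product is zero. So the bias is at most $\sum_{j\in S_v\setminus\cL}f_j\le1/m+2P\omega$.

Condition on the first reports. This fixes $\cL$ and leaves the noise in the second reports unchanged. Note that $|u_{v,a}|^2=\ell P|S_v\cap\cL|$. By Lemma~\ref{lem:code}, at most $2P^2\Lambda$ queries come from rich words, and these have $|u_{v,a}|^2\le\ell P^2$. The other queries have $|u_{v,a}|^2\le\ell P^2/m$, and there are at most $k$ of them, where $\log2k\le m$. Bounding the maximum separately over the two groups shows that the expected maximum noise is $O(P\sqrt{\ell\log\Lambda}/(\eps\sqrt n))$.

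Averaging the estimates of $h_v$ and $g_{v,a}$ therefore answers all queries with expected maximum error $1/m+O(P\sqrt{\ell\log\Lambda}/(\eps\sqrt n))$. This is at most $\alpha$ for the stated $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $n_0$ be the bound in Lemma~\ref{lem:no}, rounded up. For fixed $\alpha$, the lower bound in Lemma~\ref{lem:yes} exceeds $n_0$ by a factor
\[
\Omega(\alpha^2\Delta/\log\Lambda)\ge t/\polylog m.
\]
We have $\log k=\Theta(t)$ and $\log\log k=\Theta(\log m)$. So this factor is at least $\log k/(\log\log k)^{C_1}$ for an absolute constant $C_1$ and all large $m$.

The construction takes time $2^{O(t)}$ and succeeds with probability $1-o(1)$. A polynomial-time distinguisher would therefore decide satisfiability in randomized time $2^{O(t)}=2^{O(m/\log m)}$, contradicting the hypothesis.
\end{proof}

\section*{Appendix}

\subsection*{A\quad KL-divergence bound}

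\begin{proof}[Proof of Lemma~\ref{lem:kl}]
Fix $x_0\in\uni$. Given the shared coins, let $1+f_i(z,x)$ be the density of $V_i(\cdot|x)$ with respect to $V_i(\cdot|x_0)$. Privacy gives $|f_i|\le e^\eps-1\le2\eps$ and $1+f_i\ge1/e$. Define
\[
G_{x,x'}=\frac1{4\eps^2n}\sum_{i=1}^n\E\big[f_i(z,x)f_i(z,x')\big],
\]
where the expectation is over the coins and $z\sim V_i(\cdot|x_0)$. This matrix is positive semidefinite with diagonal at most $1$. Hence $G=A^\top A$ for a strategy $A$.

Let $\nu=\mu-\mu'$. The reports are independent given the coins, and KL-divergence is at most $\chi^2$-divergence. Therefore
\[
\KL(T_\mu\|T_{\mu'})\le e\sum_i\E\Big(\sum_xf_i(z,x)\nu(x)\Big)^2=4e\,\eps^2n|A\nu|^2.\qedhere
\]
\end{proof}

\subsection*{B\quad Symmetrization}

\begin{proof}[Proof of Lemma~\ref{lem:samp}]
Draw $x_i,x_i'$ independently from $\mu$, and let $d_i=W(e_{x_i}-e_{x_i'})/(2n)$. Give user $i$ the record $x_i$ or $x_i'$ according to a uniform sign $\sigma_i$. The true answer vector is then $\sum_i\sigma_id_i$ plus a term that does not depend on the signs.

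Fix $x_0\in\uni$. Since $V_i(\cdot|x)\ge e^{-1}V_i(\cdot|x_0)$, we can realize the mechanism so that each user, independently with probability $1/e$, ignores her record and reports from $V_i(\cdot|x_0)$. Let $B$ be the set of users who do so.

Condition on the pairs $(x_i,x_i')$, the set $B$, the signs outside $B$, and the transcript. The signs in $B$ remain uniform. A symmetric random vector $S$ satisfies $\E\|S-u\|\ge\E\|S\|$ for every fixed $u$. Using this, and then Jensen's inequality over $B$,
\[
\alpha\ge\E\Big\|\sum_{i\in B}\sigma_id_i\Big\|_\infty\ge\frac1e\,\E\Big\|\sum_i\sigma_id_i\Big\|_\infty.
\]
The usual symmetrization inequality gives
\[
\E\|Q(X)-Q(\mu)\|_\infty\le2\,\E\Big\|\sum_i\sigma_id_i\Big\|_\infty\le2e\alpha\le6\alpha.\qedhere
\]
\end{proof}

\end{document}
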